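\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\g}{\mathfrak g}
\newcommand{\I}{\mathcal I}
\newcommand{\e}{\varepsilon}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sF}{\mathsf F}
\newcommand{\sH}{\mathsf H}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ad}{ad}

\title{The number of $p$-groups of maximal class\\ is not polynomial on residue classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

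\begin{document}
\maketitle

\begin{abstract}
We prove that the number of groups of order $p^{13}$ and maximal class is not polynomial on residue classes. Already its leading coefficient involves a cubic with Galois group $S_3$. For order $p^{15}$ the second asymptotic term involves the Frobenius traces of an elliptic curve, so the count is not polynomial on Frobenius sets either. Both results count all groups of the given order and nilpotency class. The proofs use no classification and no machine computation.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Higman's PORC conjecture \cite{Higman} predicts that, for fixed $n$, the number of groups of order $p^n$ is \emph{polynomial on residue classes} (PORC): for some modulus $m$, it agrees with a polynomial in $p$ on each residue class modulo $m$. Evidence against it comes from special families of groups whose automorphism groups depend on $p$ in a way that congruences do not detect \cite{dSVL,SV}. The difficulty in using such a family is cancellation. Its irregular contribution may disappear once the other groups of the same order and nilpotency class are counted as well.

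In this paper we rule out such cancellation for groups of maximal class. Let $g_n(p)$ be the number of isomorphism classes of groups of order $p^n$ and nilpotency class $n-1$. The following theorem summarizes our results.

\begin{theorem}\label{th:intro}\
\begin{enumerate}
\item[(1)] The function $p\mapsto g_{13}(p)$ is not PORC.
\item[(2)] There is no finite set of polynomials $h$ such that, for every prime $p$, one of the values $h(p)$ equals $g_{15}(p)$. In particular, $p\mapsto g_{15}(p)$ is not polynomial on Frobenius sets in the sense of \cite{SV}.
\end{enumerate}
\end{theorem}

\noindent
Both parts follow from asymptotic formulas, which we state next. For a finite set $\Omega$ with a continuous action of $\Gal(\Qb/\Q)$ and a large prime $p$, we write $\theta_\Omega(p)$ for the number of fixed points in $\Omega$ of a Frobenius element at $p$.

\subsection{Order $p^{13}$: a nonabelian cubic}
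Set
\[
\varphi(y)=16y^3+31y^2-66y+24 .
\]
This polynomial has no root modulo $11$, and its discriminant $1602660=2^2\cdot3\cdot5\cdot26711$ is not a square. Its Galois group is therefore $S_3$.

\begin{theorem}\label{th:13}
There is a finite Galois set $\Omega$ such that
\[
g_{13}(p)=\theta_\Omega(p)\,p^9+O(p^{17/2}),
\]
and a Galois-stable subset of $\Omega$ maps equivariantly onto the set of roots of $\varphi$. For every $m\geq1$, the ratio $g_{13}(p)/p^9$ has at least two limit points as $p\to\infty$ through the primes $p\equiv1\bmod m$.
\end{theorem}

\subsection{Order $p^{15}$: an elliptic curve}
Let $E$ be the elliptic curve over $\Q$ with affine model
\[
\eta^2=\Delta(y),\qquad \Delta(y)=y^4-112y^3+956y^2-1400y+564 .
\]
The signs of $\Delta$ at $0,\frac9{10},1,8,+\infty$ alternate, so $\Delta$ has four distinct roots. For an abelian variety $\mathcal A$ over $\Q$, let $\operatorname{tr}_p(\mathcal A)$ denote its Frobenius trace at a prime $p$ of good reduction.

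\begin{theorem}\label{th:15}
There are a finite Galois set $\Omega'$ and an abelian variety $\mathcal A$ over $\Q$, having $E$ as an isogeny factor, such that
\[
g_{15}(p)=\theta_{\Omega'}(p)\,p^{13}-\operatorname{tr}_p(\mathcal A)\,p^{12}+O(p^{12}).
\]
The integers $\operatorname{tr}_p(\mathcal A)$ are unbounded.
\end{theorem}

\subsection{Why nothing cancels}
Up to an explicit factor, $g_n(p)$ is the number of $\Fp$-points of a scheme $\I$ parametrizing a group together with an automorphism. The two highest terms of this point count come from the components of $\I$ of largest dimension. Within each of these terms, all components contribute with the same sign. It thus suffices to find one such component with interesting arithmetic.

We find it over a locus on which the number of parameters drops by one while the dimension of the automorphism group rises by one. The locus is governed by a hyperplane section of an intersection of two quadrics, which come from the Jacobi identity. This section contains three conjugate points for $n=13$ and a curve of genus one for $n=15$. Most of the work lies in proving that $\I$ has no larger component.

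\subsection{Context and related research}
\subsubsection{Positive results}
Higman \cite{Higman} proved his conjecture for groups whose Frattini subgroup is central and elementary abelian, and Evseev \cite{Evseev} for groups with central Frattini subgroup. The function $g_n$ is PORC for $n\leq7$ by the known classifications (see \cite{OVL}), and for $n=8$ by work of Lee and Vaughan-Lee \cite{LVL}. The least $n$ for which $g_n$ is not PORC therefore lies between $9$ and $13$. We do not determine it.

\subsubsection{Non-PORC families}
Du Sautoy and Vaughan-Lee \cite{dSVL} found groups of order $p^9$ whose numbers of automorphisms and of immediate descendants are not PORC. Stanojkovski and Voll \cite{SV} traced this to $3$-torsion points of elliptic curves, and showed that the resulting automorphism counts are polynomial on Frobenius sets.

The results closest to ours are two recent announcements by du Sautoy and Lee \cite{dSL1,dSL2}. They count the two-generator groups of exponent $p$ and class eight whose Lie algebras are naturally graded. Their exact formulas, obtained with computer assistance, involve a different cubic at order $p^{13}$ and a curve of genus two at order $p^{14}$. Our formulas are only asymptotic, but they impose no condition beyond order and class.

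Theorem~\ref{th:intro} shows that Higman's conjecture fails when the groups are counted by nilpotency class. It does not decide the conjecture for the total number of groups of order $p^{13}$ or $p^{15}$, since we do not control the groups of smaller class.

\subsubsection{Filiform Lie algebras}
Our coordinates are the usual ones for Lie algebras of maximal class, going back to Vergne \cite{Vergne}. Millionshchikov wrote down the quadratic equations they satisfy \cite{Mil2} and classified the graded algebras that occur in Lemma~\ref{lem:lead}(1) \cite{Mil1}. We derive what we need directly.

\subsection{Organization and notation}
In Section~\ref{sec:groups} we construct $\I$ and reduce the bound on its dimension to a bound for certain linear sections of the variety of Lie brackets. We prove the latter in Section~\ref{sec:loci}, and the main results in Section~\ref{sec:proofs}.

Throughout, $n\in\{13,15\}$, and we set
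\[
\kappa=n-5\in\{8,10\},\qquad d=2\kappa-7\in\{9,13\}.
\]
Dimensions are taken over $\Qb$. Vectors are indexed from $0$, with standard basis $\e_0,\e_1,\dots$.

\section{Groups of maximal class and their automorphisms}\label{sec:groups}

\subsection{Global setup}
Let $V$ be the affine space over $\Z$ with coordinates $\beta_{r,w}$, where $r,w\geq0$ and $2r+w\leq\kappa$. We call $\beta_w=(\beta_{0,w},\beta_{1,w},\dots)$ the component of \emph{degree} $w$ of $\beta$. The subspace $V_{\geq s}$ is defined by $\beta_w=0$ for $w<s$. For a vector $a$, define $c_{ij}(a)$, alternating in $i$ and $j$, by
\[
c_{i,i+k+1}(a)=\sum_{l\geq0}(-1)^l\binom{k-l}{l}a_{i+l}\qquad(k\geq 0).
\]

Given $\beta\in V(K)$ over a field $K$, let $\g_\beta$ be the alternating algebra with basis $x,m_0,\dots,m_{n-2}$ and brackets
\begin{equation}\label{eq:bracket}
[x,m_i]=m_{i+1},\qquad [m_i,m_j]=\sum_w c_{ij}(\beta_w)\,m_{i+j+2+w},
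\end{equation}
where $m_i=0$ for $i>n-2$. Write $M$ for the span of the $m_i$ and $t$ for the restriction of $\ad x$ to $M$.

To explain \eqref{eq:bracket}, identify $m_i\wedge m_j$ with $u^iv^j-u^jv^i$. Then $t$ acts as multiplication by $u+v$. The antisymmetric polynomials form a free $K[u+v]$-module on the elements $(v-u)(uv)^r$, which correspond to $m_r\wedge m_{r+1}$. Hence \eqref{eq:bracket} is the unique alternating bracket on $M$ for which $t$ is a derivation and $[m_r,m_{r+1}]=\sum_w\beta_{r,w}m_{2r+3+w}$.

Let $X\subseteq V$ be the closed subscheme on which the Jacobi identity holds. For $\beta\in X(K)$, the Lie algebra $\g=\g_\beta$ has class $n-1$ and centre $Km_{n-2}$. The ideal $M=\{z:[z,\g']\subseteq\gamma_4(\g)\}$ is characteristic. We identify $\pi=(\pi_1,\pi_2)\in K^2$ with the linear map
\[
x\mapsto\pi_1m_{n-2},\qquad m_0\mapsto\pi_2m_{n-2},\qquad m_i\mapsto0\quad(i\geq1).
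\]
Let $\Aut(\beta,\pi)$ be the group of automorphisms of $\g_\beta$ commuting with $\pi$. We define the $\Z$-scheme
\[
\I=\{(\beta,\pi,\alpha):\ \beta\in X,\ \pi\in\mathbb A^2,\ \alpha\in\Aut(\beta,\pi)\}.
\]

A \emph{frame} is a pair $(\tilde x,\tilde m_0)$ with $\tilde x\in\g\setminus M$ and $\tilde m_0\in M\setminus\g'$. It yields a basis $\tilde x,\ (\ad\tilde x)^i\tilde m_0$, and hence new structure constants $(\tilde\beta,\tilde\pi)\in X\times\mathbb A^2$. Two frames give the same constants if and only if they differ by an element of $\Aut(\beta,\pi)$. The frames form a variety of dimension $2n-1$, with $(p-1)^2p^{2n-3}$ points over $\Fp$.

\subsection{Groups and Lie algebras}
\begin{lemma}\label{lem:count}
If $p>n$, then $\displaystyle g_n(p)=\frac{|\I(\Fp)|}{(p-1)^2p^{2n-3}}$.
\end{lemma}

\begin{proof}
By the Lazard correspondence \cite[Ch.~10]{Khukhro}, $g_n(p)$ counts the Lie rings $L$ of order $p^n$ and class $n-1$. Blackburn proved that a group of maximal class and order $p^n$, with $n\geq5$ odd, has positive degree of commutativity; see \cite{Blackburn} or \cite[III.14]{Huppert}. In terms of $L$, there is an ideal $L_1$ of index $p$ such that, with $L_i=\gamma_i(L)$ for $i\geq2$, we have $[L_i,L_j]\subseteq L_{i+j+1}$ for all $i,j\geq1$.

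Choose $x\notin L_1$ and $m_0\in L_1\setminus L_2$, and put $m_i=(\ad x)^im_0$. Then $m_i$ generates $L_{i+1}/L_{i+2}$ for $0\leq i\leq n-2$. The centralizer of $x$ in $L_2$ is therefore $L_{n-1}$. The element $px\in L_2$ commutes with $x$, so it is central. Thus $pm_i=[px,m_{i-1}]=0$ for $i\geq1$. It follows that $pm_0$ commutes with $x$ and lies in $L_{n-1}$ as well.

Consequently $L$ is given by \eqref{eq:bracket} and the relations $px=\pi_1m_{n-2}$ and $pm_0=\pi_2m_{n-2}$, for some $(\beta,\pi)\in X(\Fp)\times\Fp^2$. Conversely, every such pair defines a Lie ring of the required kind.

Write the elements of $L$ in terms of $x,m_0,\dots,m_{n-2}$ with coefficients in $\{0,\dots,p-1\}$. This identifies $L$ with $\g_\beta$ as a set. It is additive on $L_2$ and modulo the centre, preserves brackets, and turns multiplication by $p$ into $\pi$. So $L$ and $(\g_\beta,\pi)$ have the same frames, with the same structure constants. The isomorphism class of $L$ therefore accounts for $(p-1)^2p^{2n-3}/|\Aut(\beta,\pi)|$ points of $X(\Fp)\times\Fp^2$. Above each of them lie $|\Aut(\beta,\pi)|$ points of $\I(\Fp)$.
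\end{proof}

\subsection{Derivations}
From now on we work over $K=\Qb$. For $f=\sum_{j\geq2}f_jt^j\in t^2K[t]/(t^{n-1})$, let $\delta_f$ be the linear map that kills $x$ and acts as $f(t)$ on $M$. It is a derivation of $\g_\beta$ if and only if the bracket vanishes on all antisymmetric multiples of $f(u)+f(v)-f(u+v)$. Write
\[
u^j+v^j-(u+v)^j=\sum_{1\leq l\leq j/2}\lambda_{j,l}\,(uv)^l(u+v)^{j-2l}.
\]
All the $\lambda_{j,l}$ are nonzero, and $\lambda_{j,1}=-j$. For $j=4,\dots,10$, the vectors $(\lambda_{j,l})_l$ are
\begin{gather*}
(-4,2),\quad(-5,5),\quad(-6,9,-2),\quad(-7,14,-7),\\
(-8,20,-16,2),\quad(-9,27,-30,9),\quad(-10,35,-50,25,-2).
\end{gather*}
Thus $\delta_f$ is a derivation if and only if
\begin{equation}\label{eq:der}
\sum_{j+w=k}f_j\sum_l\lambda_{j,l}\,\beta_{r+l,w}=0\qquad\text{whenever }2r+k\leq\kappa.
\end{equation}
Let $\sigma(\beta)$ be the dimension of the space of such $f$. For $j\geq2$, let $\Lambda_j\subseteq V$ be the subspace defined by
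\begin{equation}\label{eq:Lj}
\sum_l\lambda_{j,l}\,\beta_{r+l,w}=0\qquad\text{whenever }2r+w+j\leq\kappa,
\end{equation}
and put $X_j=X\cap\Lambda_j$. This is the locus where $\delta_{t^j}$ is a derivation. Note that $X_j=X$ for $j>\kappa$. The following is proved in Section~\ref{sec:loci}.

\begin{proposition}\label{prop:key}
For all $j\geq2$ we have $\dim X_j\leq j+d-1$.
\end{proposition}

\begin{proposition}\label{prop:dim}
We have $\dim\I\leq2n-1+d$. Moreover, $\dim\Aut(\beta,\pi)\geq n-1+\sigma(\beta)$ for all $(\beta,\pi)$.
\end{proposition}

\begin{proof}
The Lie algebra of $\Aut(\beta,\pi)$ consists of the derivations commuting with $\pi$. It contains the $(n-1)$-dimensional space of inner derivations and all derivations $\delta_f$. An inner derivation that kills $x$ is a multiple of $\ad x$, so these two spaces meet trivially. This proves the second assertion.

Suppose first that $\Aut(\beta,\pi)$ contains a one-dimensional torus. Choose a frame of eigenvectors, with weights $\lambda$ and $\mu$. These are not both zero, since a frame generates the algebra. In this frame, $\beta_w\neq0$ forces $\mu=(w+2)\lambda$, so at most one component $\beta_w$ is nonzero. Pairs $(\beta,\pi)$ with this last property form a set of dimension at most $8$.

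Let $R$ be the variety of such pairs together with a further frame. Then $\dim R\leq 8+2n-1$. Taking structure constants defines a map $R\to X\times\mathbb A^2$, whose nonempty fibres have dimension at least that of the corresponding automorphism group. So the part of $\I$ over the image of $R$ has dimension at most $2n+7<2n-1+d$.

Outside this image, every derivation $\delta$ commuting with $\pi$ is nilpotent. It also preserves $M$. After adding an inner derivation, we have $\delta x=\mu m_0$ and $\delta m_0=f(t)m_0$ with $t^2\mid f$. As $\delta$ kills the centre, $\pi\delta=\delta\pi$ gives $\mu\pi_2=0$. If $\mu=0$, then $\delta=\delta_f$. Hence $\dim\Aut(\beta,\pi)$ is at most $n-1+\sigma(\beta)$ if $\pi_2\neq0$, and at most $n+\sigma(\beta)$ if $\pi_2=0$. In both cases the corresponding part of $\I$ has dimension at most $n+1+\dim\mathcal J$, where
\[
\mathcal J=\{(\beta,f):\beta\in X,\ \delta_f\text{ is a derivation of }\g_\beta\}.
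\]

Let $X(f)$ be the fibre of $\mathcal J$ over an element $f\neq0$ whose lowest term is $f_jt^j$. For $\tau\neq0$, the map $\beta_w\mapsto\tau^w\beta_w$ preserves $X$. By \eqref{eq:der} it sends $X(f)$ to $X(\tau^{-j}f(\tau t))$. These sets form a closed family of cones over the $\tau$-line, with fibre $X_j$ at $\tau=0$. Semicontinuity of fibre dimension gives $\dim X(f)\leq\dim X_j$.

The elements $f$ with lowest term of degree $j$ form a set of dimension $n-1-j$. Counting $f=0$ as the case $j=n-1$, Proposition~\ref{prop:key} yields $\dim\mathcal J\leq n-2+d$.
\end{proof}

\section{The loci of extra derivations}\label{sec:loci}

In this section we prove Proposition~\ref{prop:key}. It suffices to treat $2\leq j\leq\kappa+1$. The required bound is $j+8$ for $n=13$ and $j+12$ for $n=15$.

\subsection{The Jacobi equations}
Expand $[[m_i,m_j],m_k]+[[m_j,m_k],m_i]+[[m_k,m_i],m_j]$, using a component $a$ of degree $w$ for the inner brackets and a component $b$ for the outer ones. With $c_{ij}=c_{ij}(b)$, the triples $012$, $023$, $123$, $034$, $134$, $045$ give the bilinear forms
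\begin{align*}
A^w(a,b)&=a_0(c_{1,w+4}-c_{2,w+3})-a_1c_{0,w+5},\\
B^w(a,b)&=-a_0c_{3,w+4}-a_2c_{0,w+7}+(a_0-a_1)c_{2,w+5},\\
C^w(a,b)&=a_1(c_{2,w+6}-c_{3,w+5})-a_2c_{1,w+7},\\
D^w(a,b)&=(a_1-a_0)c_{4,w+5}-a_3c_{0,w+9}+(a_0-2a_1)c_{3,w+6},\\
F^w(a,b)&=-a_1c_{4,w+6}-a_3c_{1,w+9}+(a_1-a_2)c_{3,w+7},\\
H^w(a,b)&=(2a_1-a_0)c_{5,w+6}-a_4c_{0,w+11}+(a_0-3a_1+a_2)c_{4,w+7}.
\end{align*}
Let $\sA_\omega$ be the equation $\sum_wA^w(\beta_w,\beta_{\omega-w})=0$, and define $\sB_\omega,\dots,\sH_\omega$ likewise. The equation for the triple $ijk$ is the coefficient of $m_{i+j+k+4+\omega}$. It therefore holds on $X$ when $i+j+k+\omega\leq\kappa-1$. The available ranges of $\omega$ are:
\[
\begin{array}{c|cccccc}
&\sA&\sB&\sC&\sD&\sF&\sH\\\hline
n=13&\leq4&\leq2&\leq1&0&-&-\\
n=15&\leq6&\leq4&\leq3&\leq2&\leq1&0
\end{array}
\]

\begin{lemma}\label{lem:all}
Let $s=1$ if $n=13$ and $s=2$ if $n=15$. Then $X\cap V_{\geq s}$ is defined in $V_{\geq s}$ by $\sA_{2s}$, $\sA_{2s+1}$, $\sA_{2s+2}$ and $\sB_{2s}$.
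\end{lemma}

\begin{proof}
Here $\omega\geq2s$, so only triples with $i+j+k\leq5$ matter. Write $J_{ijk}$ for the Jacobi expression. As $t$ is a derivation, $J_{013}=tJ_{012}$ and $J_{014}=tJ_{013}-J_{023}$.
\end{proof}

\subsection{Leading vectors}
We say that $\beta$ has \emph{order} $s$ and \emph{leading vector} $a$ if $\beta\in V_{\geq s}$ and $a=\beta_s\neq0$. On $X$, the leading vector then satisfies the equations with $\omega=2s$, whenever they are available. For $s=0$, the equations $\sA,\sB,\sC,\sD$ read
\begin{gather*}
3a_1^2=a_2(2a_0+a_1),\qquad 4a_1a_2-6a_2^2=a_3(2a_0-a_1-a_2),\\
4a_2^2=3a_3(a_1+a_2),\qquad 5a_1a_3-15a_2a_3+10a_3^2=a_4(2a_0-3a_1+a_3).
\end{gather*}
For $s=1$ they read
\begin{gather*}
4a_1^2=3a_2(a_0+a_1),\qquad 5a_2(a_1-2a_2)=a_3(3a_0-2a_1-4a_2),\\
4a_1a_3-5a_2^2+6a_2a_3=a_4(2a_1+a_2),\qquad 6a_1a_3-21a_2a_3+20a_3^2=a_4(3a_0-5a_1+5a_3).
\end{gather*}
For $s=2$, the equations $\sA$ and $\sB$ say that the following quadrics vanish:
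\begin{align*}
q_1&=a_0(2a_3-4a_2)+a_1(5a_1-6a_2+a_3),\\
q_2&=a_0(2a_4-4a_3)+a_1(6a_2+3a_3-a_4)-a_2(15a_2-10a_3+a_4).
\end{align*}

\begin{lemma}\label{lem:lead}
Leading vectors on $X$ are as follows, up to scalars.
\begin{enumerate}
\item[(1)] Let $s=0$. For $n=13$ they are among $W=(420,42,6,1,\frac2{11})$, $\e_0$, $(0,0,0,1,10)$ and $\e_4$. For $n=15$ they are among a single extension of $W$, also denoted by $W$, and $\e_0$, $(0,0,0,0,1,15)$ and $\e_5$.
\item[(2)] Let $s=1$. The nonzero solutions $(a_0,\dots,a_3)$ of $\sA_2$ and $\sB_2$ are $\e_0$, $\e_3$, $(0,0,2,5)$ and
\[
a(y)=\Big(\frac4{3y}-1,\ 1,\ y,\ \frac{5y^2(1-2y)}{4-5y-4y^2}\Big),\qquad y(4-5y-4y^2)\neq0.
\]
For $n=15$ and $a_1\neq0$, the equation $\sC_2$ forces $y\neq-2$ and determines $a_4$. For $n=15$ and $a_1=0$, only $\e_0$, $(0,0,0,1,4)$ and $\e_4$ can occur.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $a_1=1$ and put $y=a_2$. Then $y\neq0$ and $2a_0=3/y-1$. The next two equations become $a_3(3-2y-y^2)=2y^2(2-3y)$ and $3a_3(1+y)=4y^2$. They give $y=1/7$, and hence $W$.

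Suppose that $a_1=0$. If $a_2\neq0$, then $a_0=0$, $a_3=6a_2$ and $3a_3=4a_2$, which is impossible. So $a_2=0$, $a_0a_3=0$ and $10a_3^2=a_4(2a_0+a_3)$. This gives the list for $n=13$.

For $n=15$, the equation $\sF_0$ excludes $(0,0,0,1,10,a_5)$, where its value is $30$. The coefficient of $a_5$ in $\sH_0$ is $-(2a_0-5a_1+a_2-a_4)$. It is nonzero on $W$, $\e_0$ and $\e_4$, so it determines $a_5$ in these cases. On the last two we get $a_5=0$ and $a_5=15$.

(2) The first assertion follows by solving the first two equations, with $a_1=1$ and with $a_1=0$. At $y=-2$ we have $a_3=-50$, and $\sC_2$ reads $380=0$. For $(0,0,2,5,a_4)$, the equation $\sC_2$ gives $a_4=20$, and then $\sD_2$ fails. On $\e_0$ and $\e_3$, the equation $\sD_2$ gives $a_4=0$ and $a_4=4$, respectively.
\end{proof}

We write $a\in\Lambda_j$ if the leading vector $a$ satisfies the conditions \eqref{eq:Lj} with $w=s$.

\begin{lemma}\label{lem:excl}\
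\begin{enumerate}
\item[(1)] Let $k\geq1$ be least with $a_k\neq0$, and let $j\leq2k+1$. Then $a\notin\Lambda_j$, unless $j$ is odd and $2k+s=\kappa$.
\item[(2)] We have $W\notin\Lambda_j$ for $j\leq8$.
\item[(3)] A leading vector of order $1$ beginning with $a(y)$ does not lie in $\Lambda_j$ for $j\leq4$. If it lies in $\Lambda_5$, then $y=1$. If it lies in $\Lambda_6$, then $\varphi(y)=0$. If it lies in $\Lambda_7$, then $y\in\{\frac12,1,4\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $r=k-\lfloor j/2\rfloor$ in \eqref{eq:Lj}. For (2), the form with $r=0$ is negative on $W$. For (3), the forms with $r=0$ and $j=6,7$ have the following values on $a(y)$:
\begin{equation}\label{eq:cubic}
\frac{-\varphi(y)}{4-5y-4y^2},\qquad \frac{-7(1-2y)(y-1)(y-4)}{4-5y-4y^2}.
\end{equation}
For $j=5$ we get $y=1$. For $j=4$ we would need $y=2$ and $a_3=4$, whereas $y=2$ gives $a_3=30/11$. The cases $j\leq3$ follow from (1).
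\end{proof}

\subsection{Counting parameters}
The equations \eqref{eq:Lj} are independent and do not involve the coordinates $\beta_{0,w}$. Table~\ref{tab} lists the resulting dimensions.

\begin{table}[h]
\[
\begin{array}{c|ccccccccc}
\kappa-s\ \backslash\ j&2&3&4&5&6&7&8&9&\geq10\\\hline
5&6&8&10&11&12&12&12&12&12\\
6&7&10&12&14&15&16&16&16&16\\
7&8&11&14&16&18&19&20&20&20\\
8&9&13&16&19&21&23&24&25&25\\
9&10&14&18&21&24&26&28&29&30
\end{array}
\]
\caption{The dimension of $\Lambda_j\cap V_{\geq s}$.}\label{tab}
\end{table}

For both values of $n$, the table already proves the required bound on $V_{\geq3}$. It remains to treat the orders $s=0,1,2$.

Fix the order $s$ and the leading vector $a$, and choose $\beta_{s+1},\beta_{s+2},\dots$ in turn. Once the earlier components are chosen, $\sA_{s+w}$ is an affine-linear equation in $b=\beta_w$. Its \emph{linear part} is $A^s(a,b)+A^w(b,a)$. The other equations behave in the same way.

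We say that a collection of equations gives $\rho$ \emph{cuts} if the ranks of their linear parts on $\Lambda_j$, summed over all degrees $w$, total at least $\rho$. Suppose this holds for every $a$ in a constructible set $Z$. Then the part of $X_j$ with leading vector in $Z$ has dimension at most
\begin{equation}\label{eq:cuts}
\dim Z+\dim(\Lambda_j\cap V_{\geq s+1})-\rho.
\end{equation}

The linear parts have the following triangular shape.
\begin{itemize}
\item For $s=0$, those of $\sA$ and $\sB$ end in $-(2a_0+a_1)b_2$ and $-(2a_0-a_1-a_2)b_3$.
\item For $s=1$, those of $\sA$, $\sB$ and $\sC$ end in $-3(a_0+a_1)b_2$, $-(3a_0-2a_1-4a_2)b_3$ and $(2a_1+a_2)b_4$.
\end{itemize}
In each case no variable of higher index occurs. For $a=\e_0$, these final terms are the whole linear parts of $\sA$ and $\sB$.

\begin{lemma}\label{lem:easy}
The required bound holds on the parts of $X_j$ of order $0$ with leading vector proportional to $W$ or $\e_0$, and of order $1$ with leading vector proportional to $\e_0$.
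\end{lemma}

\begin{proof}
Let $s=0$. The equations $\sA_\omega$ and $\sB_\omega$ with $\omega\geq1$ have independent linear parts. They bound the dimension by $21-6=15$ for $n=13$ and by $31-10=21$ for $n=15$. This suffices for $j\geq\kappa-1$, and hence for $W$ by Lemma~\ref{lem:excl}(2).

For $\e_0$ and $j<\kappa$, add the conditions \eqref{eq:Lj} with $r=0$ and $1\leq w\leq\kappa-j$. They involve $b_1$, so they are independent of the linear parts. The bounds drop to $j+7$ and $j+11$.

Let $s=1$. The same argument gives $17-2=15$ for $n=13$ and $26-6=20$ for $n=15$. For $j<\kappa-1$ there are $\kappa-1-j$ further conditions. The bounds become $j+8$ and $j+11$.
\end{proof}

\subsection{The case $n=13$}
We show that the remaining parts of $X_j$ have dimension at most $j+8$.

\paragraph{Order $2$.}
For $j\leq4$ use Table~\ref{tab}. For $j\geq5$, the quadric $q_1$ does not vanish identically on the degree-$2$ part of $\Lambda_j$, because its coefficient $2a_3-4a_2$ of $a_0$ does not. This lowers the table entries $14,15,16$ to $13,14,15$, as required.

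\paragraph{Order $1$.}
The linear parts of $\sA_3$ and $\sA_4$, in degrees $2$ and $3$, are
\begin{align}
&(2a_3-4a_2)b_0+(9a_1-6a_2+a_3)b_1-3(a_0+a_1)b_2,\label{eq:l2}\\
&5(a_3-a_2)b_0+(10a_1-10a_2+4a_3)b_1-3(a_0+a_1)b_2.\label{eq:l3}
\end{align}
Both are nonzero for every leading vector in Lemma~\ref{lem:lead}(2). For $j\geq6$ they give two cuts. Indeed, the only condition \eqref{eq:Lj} in these degrees occurs for $j=6$ and involves $b_3$.

The leading vectors in $\Lambda_j$ form a set of dimension at most $2$, and at most $1$ if $j\in\{6,7\}$. So \eqref{eq:cuts} gives $14$, $15$ and $16$ for $j=6$, $j=7$ and $j\geq8$.

For $j\leq5$, Lemmas~\ref{lem:excl} and~\ref{lem:easy} leave only $j=5$ and $a$ proportional to $(1,3,3,3)$. On $\Lambda_5$ we have $b_1=b_2$ in degrees $2$ and $3$. So $\sA_3$ becomes $\beta_{0,2}=0$, and \eqref{eq:l3} vanishes. Then $\sA_4$ becomes
\[
q_1(\beta_2)=\beta_{1,2}(\beta_{3,2}-\beta_{1,2})=0.
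\]
The dimension is therefore at most $1+14-2=13$.

\paragraph{Order $0$, leading vector $(0,0,0,1,10)$.}
This vector lies in no $\Lambda_j$ with $j\leq8$, by Lemma~\ref{lem:excl}(1) and $-16+20\neq0$. The linear parts of $\sB_1,\sA_2,\sA_3,\sA_4$ have $b_0$-coefficients $-3,2,5,-11$. For $j=9$ they give the bound $1+20-4=17$.

\paragraph{Order $0$, leading vector $\e_4$.}
Here $j$ is odd, by Lemma~\ref{lem:excl}(1). The linear parts of $\sC_1,\sB_2,\sA_4$ are
\[
2b_1+b_2,\qquad2b_0-b_1-b_2,\qquad-2b_0-b_1.
\]
The last two involve $b_0$, so they give two cuts for every $j$. This settles $j=3$.

The equations $\sA_2$ and $\sA_3$ do not involve $\beta_0$, and so take the same form as on $V_{\geq1}$. By $\sC_1$ and $\sA_2$,
\[
\beta_1=(b_0,b_1,-2b_1,b_3),\qquad b_1(3b_0+5b_1)=0.
\]
This set has dimension $2$. For $j=9$ we thus get $1+2+16-2=17$.

For $j=5$, the vector $\beta_1$ is a multiple of $\e_0$. For $j=7$, it is a multiple of $\e_0$ or of $(-5,3,-6,-15)$. If $\beta_1=0$, the bounds are $1+14-2=13$ and $1+16-2=15$. If $\beta_1\neq0$, there is one more parameter. But then \eqref{eq:l2} is a nonzero multiple of $b_2$ or of $-b_0+8b_1+b_2$, so $\sA_3$ gives a third cut.

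This proves Proposition~\ref{prop:key} for $n=13$.

\subsection{The case $n=15$}
We show that the remaining parts of $X_j$ have dimension at most $j+12$.

\paragraph{Order $2$.}
For $j\leq4$ use Table~\ref{tab}. For $j\geq5$, we claim that $q_1$ and $q_2$ have no common factor on the degree-$2$ part of $\Lambda_j$.
\begin{itemize}
\item For $j=5$ we have $a_1=a_2=a_3$. Then $q_1=-2a_0a_1$ and $q_2=2(2a_1-a_4)(a_1-a_0)$.
\item For $j=6$ we have $2a_3=9a_2-6a_1$ and $2a_4=9a_3-6a_2$. Then $q_1=a_0(5a_2-6a_1)+a_1(2a_1-\frac32a_2)$ is irreducible. The coefficient of $a_0$ in $q_2$ is $\frac12(33a_2-30a_1)$, so $q_2$ is not a multiple of $q_1$.
\item For $j=7$ we have $a_3=2a_2-a_1$ and $q_1=2a_1(2a_1-2a_2-a_0)$. Neither factor divides the coefficient $2a_0-a_1-a_2$ of $a_4$ in $q_2$.
\item For $j\geq8$ the quadric $q_1$ is irreducible. The coefficient of $a_0$ in $q_2$ is $8a_1-20a_2+12a_3$ if $j=8$, and $2a_4-4a_3$ if $j\geq9$. Neither is proportional to $2a_3-4a_2$.
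\end{itemize}
So the leading vectors in $\Lambda_j$ form a set of dimension at most $1$ for $j\in\{5,6\}$, at most $2$ for $j\in\{7,8\}$, and at most $3$ for $j\geq9$. For $j=5$ we already get $1+16=17$.

The linear parts of $\sA_5$ and $\sA_6$, in degrees $3$ and $4$, are
\begin{align*}
\ell_3&=5(a_3-a_2)b_0+(11a_1-10a_2+4a_3)b_1-(4a_0+6a_1)b_2+(2a_0+a_1)b_3,\\
\ell_4&=(9a_3-6a_2-2a_4)b_0+(12a_1-15a_2+10a_3-a_4)b_1-(4a_0+6a_1)b_2+(2a_0+a_1)b_3.
\end{align*}
The form $\ell_3$ vanishes only for $a$ proportional to $\e_4$, and $\ell_4$ only for $a$ proportional to $(0,0,11,24,75)$. For $j\geq8$ there are thus two cuts away from these two lines, and one cut on each of them. The bounds are $20$ for $j=8$ and $21$ for $j\geq9$.

For $j=7$, the only condition \eqref{eq:Lj} in degrees $3$ and $4$ is $b_1-2b_2+b_3=0$ in degree $3$. If $\ell_3$ is a multiple of this form, then $a_2=a_3$ and $a_1=0$. As $a\in\Lambda_7$, this gives $a_2=a_3=0$, and then $a_0=0$. So the cuts are as before, and the bound is $2+19-2=19$ off the two lines and $1+19-1=19$ on them.

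For $j=6$ we need one cut, to get $1+18-1=18$. If $a_2\neq a_3$, then $\ell_3$ involves $b_0$ and provides it. Otherwise $a=(a_0,7z,6z,6z,9z)$ for some $z$. Then $q_1=z(35z-12a_0)$ and $q_2=z(81z-6a_0)$, so $z=0$. Now $\ell_3=a_0(2b_3-4b_2)$ is independent of $-6b_1+9b_2-2b_3$ and provides the cut.

\paragraph{Order $1$, with $a_1\neq0$.}
By Lemma~\ref{lem:lead}(2), the final coefficients in the linear parts of $\sA$, $\sB$ and $\sC$ are nonzero. So the seven equations $\sA_3,\dots,\sA_6,\sB_3,\sB_4,\sC_3$ have independent linear parts. They give the bound $2+25-7=20$, which suffices for $j\geq8$.

For $j\in\{6,7\}$ only finitely many $y$ occur, and the bound drops to $19$. For $j=6$ there is also a condition \eqref{eq:Lj} in degree $4$. It involves $b_3$, unlike the linear part of $\sA_5$, so the bound drops to $18$.

For $j=5$ we would need $y=1$ and $a_4=1$, but $\sC_2$ gives $a_4=5/3$. The cases $j\leq4$ are excluded by Lemma~\ref{lem:excl}(3).

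\paragraph{Order $1$, leading vector $(0,0,0,1,4)$ or $\e_4$.}
These vectors lie in no $\Lambda_j$ with $j\leq9$. This follows from Lemma~\ref{lem:excl}(1) and, for the first vector, from $-16+8\neq0$ and $-30+36\neq0$. The linear parts of $\sB_3,\sB_4,\sA_5,\sA_6$ lie in degrees $2,3,4,5$. Their $b_0$-coefficients are $4,15,1,-14$ for the first vector and $2,5,-2,-7$ for the second. The bound for $j\geq10$ is $1+25-4=22$.

\paragraph{Order $0$, leading vector $(0,0,0,0,1,15)$.}
This vector lies in no $\Lambda_j$ with $j\leq10$, by Lemma~\ref{lem:excl}(1) and $25-30\neq0$. We have the following linear parts:
\[
\begin{array}{llll}
\sC_1:\ 2b_1+b_2,&\sD_1:\ -3b_0+5b_1-5b_3,&\sB_2:\ 2b_0-b_1-b_2,&\sD_2:\ 26b_0-38b_1,\\
\sB_3:\ 5b_0-3b_1-5b_2,&\sA_4:\ -2b_0-b_1,&\sA_5:\ -7b_0-5b_1,&\sA_6:\ 14b_0.
\end{array}
\]
They give eight cuts, so the bound for $j=11$ is $1+30-8=23$.

\paragraph{Order $0$, leading vector $\e_5$.}
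Here $j$ is odd, and for $j=3$ the bound is $1+14=15$. Let $j\in\{5,7,9,11\}$. The linear parts of $\sF_1,\sD_2,\sC_3,\sB_4,\sA_6$ are
\begin{equation}\label{eq:top}
2b_1-b_2-b_3,\quad2b_0-3b_1+b_3,\quad-2b_1-b_2,\quad-2b_0+b_1+b_2,\quad2b_0+b_1.
\end{equation}
The equations $\sA_2,\dots,\sA_5,\sB_2,\sB_3,\sC_2$ do not involve $\beta_0$, and so take the same form as on $V_{\geq1}$.

Suppose first that $\beta_1=0$. Before any cuts, the dimensions are $20,24,26,26$ for $j=5,7,9,11$. The equations $\sD_2,\sB_4,\sA_6$ give three cuts, which settles $j=5$ and $j=11$.

For $j\in\{7,9\}$, the equation $\sC_3$ gives a fourth cut. Moreover, $\sA_4$ reads $q_1(\beta_2)=0$. This lowers the dimension once more, because $\beta_2=(1,1,1,1,0)$ satisfies $\sD_2$ and \eqref{eq:Lj} but has $q_1=-2$. The bounds are $19$ and $21$.

Suppose now that $a=\beta_1\neq0$. It satisfies $\sA_2,\sB_2,\sC_2$ and, by $\sF_1$, the relation $2a_1=a_2+a_3$.

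If $a_1\neq0$, scale so that $a_1=1$. Substituting $a(y)$ into the relation gives $(y^2-1)(7y-4)=0$. Thus $(a_2,a_3,a_4)$ is one of
\[
(1,1,\tfrac53),\qquad(-1,3,-11),\qquad(\tfrac47,\tfrac{10}7,\tfrac{220}{63}).
\]
None of these vectors lies in $\Lambda_5$ or $\Lambda_7$: the condition with $r=0$ singles out the first, and this one fails a condition with $r>0$. The form defining $\Lambda_9$ takes the values $3,-225,-5$ on them. So $j=11$, and the last four forms in \eqref{eq:top} give the bound $1+1+25-4=23$.

If $a_1=0$, then Lemma~\ref{lem:lead}(2) and $a_2+a_3=0$ give $a=a_0\e_0+a_4\e_4$. Let $j=11$. For $a_0=0$ the bound is $23$, as just computed. For $a_0\neq0$ there is one more parameter, and $\sA_3$ gives a fifth cut, with linear part $-3a_0b_2$.

Finally, let $a_1=0$ and $j\leq9$. Then $a_4=0$ by Lemma~\ref{lem:excl}(1). The equations $\sA_3,\sA_4,\sA_5$ have linear part a nonzero multiple of $b_2$, in degrees $2,3,4$. The equation $\sB_3$ has linear part a nonzero multiple of $b_3$, in degree $2$. With the last four forms in \eqref{eq:top}, we have eight independent forms. The bound is $1+1+25-8=19$, which settles $j=7$ and $j=9$. For $j=5$, the conditions $b_1=b_2$ in degrees $2$ and $5$ are independent of these forms and lower the bound to $17$.

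This completes the proof of Proposition~\ref{prop:key}.\qed

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Components of largest dimension}
Put $N=2n-1+d$. Thus $N=34$ for $n=13$ and $N=42$ for $n=15$. By Proposition~\ref{prop:dim}, $\dim\I\leq N$.

\begin{lemma}\label{lem:top}
Let $Y\subseteq X$ be irreducible and locally closed, with $\dim Y+\sigma(\beta)\geq n-2+d$ for all $\beta\in Y$. Then $\I_{\Qb}$ has an irreducible component of dimension $N$ whose image in $X$ is a dense subset of the closure of $Y$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:dim}, each fibre of $\I$ over $Y\times\mathbb A^2$ has dimension at least $N-2-\dim Y$. Some component of the preimage of $Y\times\mathbb A^2$ therefore dominates it and has dimension at least $N$. As $\dim\I\leq N$, its closure is a component of $\I_{\Qb}$.
\end{proof}

\begin{proposition}\label{prop:c13}
Let $n=13$ and let $y$ be a root of $\varphi$. Then $\I_{\Qb}$ has a component of dimension $N$ on which the rational function $\beta_{2,1}/\beta_{1,1}$ is defined and constant, with value $y$.
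\end{proposition}

\begin{proof}
Let $Y$ consist of the points of $X$ of order $1$ whose leading vector is proportional to $a(y)$. By Lemma~\ref{lem:all}, the only remaining equations are $\sA_3$ and $\sA_4$. They determine $\beta_{2,2}$ and $\beta_{2,3}$, since $a_0+a_1\neq0$. So $Y$ is irreducible of dimension $1+16-2=15$.

Let $\beta\in Y$, and let $f$ lie in the six-dimensional space $t^6K[t]/(t^{12})$. Only the conditions \eqref{eq:der} with $(r,k)=(0,7)$ and $(0,8)$ can fail. The first holds by \eqref{eq:cubic}. Hence $\sigma(\beta)\geq5$. As $15+5=n-2+d$, Lemma~\ref{lem:top} applies.
\end{proof}

\begin{proposition}\label{prop:c15}
Let $n=15$. Then some component of $\I_\Q$ of dimension $N$ admits a dominant rational map to $E$, defined over $\Q$.
\end{proposition}

\begin{proof}
For $z\neq2y$, consider the vector
\[
a=\Big(\frac{5-6y+z}{4y-2z},\ 1,\ y,\ z,\ 4-10y+8z\Big).
\]
It satisfies $q_1(a)=0$ and $-8a_1+20a_2-16a_3+2a_4=0$. Substitution gives
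\[
(2y-z)\,q_2(a)=(11-2y)z^2+(9y^2-68y+38)z-10y^3+84y^2-82y+20 .
\]
The discriminant of the right-hand side with respect to $z$ is $\Delta(y)$. So the equation $q_2(a)=0$ defines a curve birational to $E$ over $\Q$. Let $E^\circ$ be a dense open subset of it that is isomorphic to an open subset of $E$ and on which $2a_0+a_1\neq0$. The last condition only removes the points on the line $z=2y$, already excluded, and on the line $y=\frac54$.

Let $Y$ consist of the points of $X$ of order $2$ whose leading vector is proportional to such an $a$, with $(y,z)\in E^\circ$. By Lemma~\ref{lem:all}, the only remaining equations are $\sA_5$ and $\sA_6$. They determine $\beta_{3,3}$ and $\beta_{3,4}$, by the formulas for $\ell_3$ and $\ell_4$. So $Y$ is defined over $\Q$, is geometrically irreducible of dimension $2+20-2=20$, and maps onto $E^\circ$.

Let $\beta\in Y$, and let $f$ lie in the six-dimensional space $t^8K[t]/(t^{14})$. Only the condition \eqref{eq:der} with $(r,k)=(0,10)$ can fail, and it holds by the choice of $a_4$. Hence $\sigma(\beta)\geq6$. As $20+6=n-2+d$, Lemma~\ref{lem:top} applies. The component it provides, together with its Galois conjugates, forms the required component of $\I_\Q$.
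\end{proof}

\subsection{Counting points}
We now use standard consequences of the Weil conjectures; cf.\ \cite{Serre}. Let $\Omega$ be the Galois set of components of $\I_{\Qb}$ of dimension $N$. By resolution of singularities, their union, with its reduced structure, is birational over $\Q$ to a smooth projective scheme $\widetilde\I$ of pure dimension $N$. Put $\mathcal A=\operatorname{Pic}^0(\widetilde\I)$, an abelian variety over $\Q$.

Spread out over $\Z[1/m]$ for a suitable $m$. The schemes $\I$ and $\widetilde\I$ agree outside subsets of relative dimension less than $N$. So their numbers of $\Fp$-points differ by $O(p^{N-1})$.

By Deligne's theorem \cite{Deligne}, the Frobenius eigenvalues on the $\ell$-adic cohomology group $H^i$ of $\widetilde\I$ have absolute value $p^{i/2}$. The trace on $H^{2N}$ is $\theta_\Omega(p)p^N$. By the hard Lefschetz theorem, $H^{2N-1}\cong H^1(1-N)$, so the trace on $H^{2N-1}$ is $\operatorname{tr}_p(\mathcal A)p^{N-1}$. The trace formula and Lemma~\ref{lem:count} now give
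\begin{equation}\label{eq:asym}
g_n(p)=\theta_\Omega(p)\,p^d-\operatorname{tr}_p(\mathcal A)\,p^{d-1}+O(p^{d-1}),\qquad \operatorname{tr}_p(\mathcal A)=O(p^{1/2}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:13}]
The asymptotic formula follows from \eqref{eq:asym}. Let $\Omega_0\subseteq\Omega$ consist of the components on which $\beta_{2,1}/\beta_{1,1}$ is defined and constantly equal to a root of $\varphi$. By Proposition~\ref{prop:c13}, the set $\Omega_0$ maps equivariantly onto the roots.

The last assertion follows by the usual Chebotarev argument; cf.\ \cite{dSL1}. Let $k/\Q$ be a finite Galois extension that contains the $m$th roots of unity and through which the action on $\Omega$ factors. Then $\Gal(k/\Q)$ acts on the roots of $\varphi$ as $S_3$. Its commutator subgroup therefore contains an element $\gamma$ that acts as a $3$-cycle. This element fixes the $m$th roots of unity and has no fixed point in $\Omega_0$.

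Infinitely many primes have trivial Frobenius in $k$, and infinitely many have Frobenius conjugate to $\gamma$. All of them are congruent to $1$ modulo $m$. Along the first set, $g_{13}(p)/p^9$ tends to $|\Omega|$. Along the second, it tends to a smaller integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:15}]
The formula is \eqref{eq:asym}. By Proposition~\ref{prop:c15}, a component of $\widetilde\I$ dominates $E$. A rational map from a smooth variety to an abelian variety is a morphism. Pull-back along it gives a homomorphism $E\to\mathcal A$ with finite kernel. So $E$ is an isogeny factor of $\mathcal A$, and $\mathcal A\neq0$.

Suppose that the integers $\operatorname{tr}_p(\mathcal A)$ are bounded. By Chebotarev's theorem and continuity, the character of the Galois group on the $\ell$-adic Tate module of $\mathcal A$ then takes only finitely many values. Let $\alpha_i$ be the Frobenius eigenvalues at one good prime $p\neq\ell$. The power sums $\sum_i\alpha_i^k$ are then bounded in $k$. But their generating series $\sum_i(1-\alpha_iT)^{-1}$ has poles of absolute value $p^{-1/2}<1$. This is a contradiction.
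\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:intro}]
If $g_{13}$ were PORC with modulus $m$, the bounded ratio $g_{13}(p)/p^9$ would converge along the primes $p\equiv1\bmod m$. This contradicts Theorem~\ref{th:13} and proves (1).

For (2), suppose that finitely many polynomials account for all values of $g_{15}$. Partition the large primes into finitely many sets, on each of which $\theta_{\Omega'}(p)$ is a constant $\theta$ and $g_{15}(p)=h(p)$ for a single polynomial $h$. On an infinite set of this kind, $h(p)=\theta p^{13}+O(p^{25/2})$. As $h$ is a polynomial, in fact $h(p)=\theta p^{13}+O(p^{12})$. So $\operatorname{tr}_p(\mathcal A)$ is bounded on each of the sets, contradicting Theorem~\ref{th:15}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Blackburn} N.~Blackburn, \emph{On a special class of $p$-groups}, Acta Math. \textbf{100} (1958), 45--92.
\bibitem{Deligne} P.~Deligne, \emph{La conjecture de Weil.~I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.
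\bibitem{dSL1} M.~du Sautoy and S.~Lee, \emph{Non-PORC ideal counting in two-generator free nilpotent Lie rings}, arXiv:2611.37339.
\bibitem{dSL2} M.~du Sautoy and S.~Lee, \emph{Non-uniform ideal counting in two-generator free nilpotent Lie rings}, arXiv:2612.34698.
\bibitem{dSVL} M.~du Sautoy and M.~Vaughan-Lee, \emph{Non-PORC behaviour of a class of descendant $p$-groups}, J. Algebra \textbf{361} (2012), 287--312.
\bibitem{Evseev} A.~Evseev, \emph{Higman's PORC conjecture for a family of groups}, arXiv:0710.0394.
\bibitem{Higman} G.~Higman, \emph{Enumerating $p$-groups.~I, II}, Proc. London Math. Soc. (3) \textbf{10} (1960), 24--30 and 566--582.
\bibitem{Huppert} B.~Huppert, \emph{Endliche Gruppen~I}, Springer, 1967.
\bibitem{Khukhro} E.~I.~Khukhro, \emph{$p$-automorphisms of finite $p$-groups}, Cambridge University Press, 1998.
\bibitem{LVL} S.~Lee and M.~Vaughan-Lee, \emph{The groups and nilpotent Lie rings of order $p^8$ with maximal class}, arXiv:2109.04076.
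\bibitem{Mil1} D.~V.~Millionshchikov, \emph{Graded filiform Lie algebras and symplectic nilmanifolds}, arXiv:math/0205042.
\bibitem{Mil2} D.~V.~Millionshchikov, \emph{The variety of Lie algebras of maximal class}, arXiv:0904.3181.
\bibitem{OVL} E.~A.~O'Brien and M.~Vaughan-Lee, \emph{The groups with order $p^7$ for odd prime $p$}, J. Algebra \textbf{292} (2005), 243--258.
\bibitem{Serre} J.-P.~Serre, \emph{Lectures on $N_X(p)$}, CRC Press, 2012.
\bibitem{SV} M.~Stanojkovski and C.~Voll, \emph{Hessian matrices, automorphisms of $p$-groups, and torsion points of elliptic curves}, arXiv:1912.09860.
\bibitem{Vergne} M.~Vergne, \emph{Cohomologie des alg\`ebres de Lie nilpotentes}, Bull. Soc. Math. France \textbf{98} (1970), 81--116.
\end{thebibliography}

\end{document}
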